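\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\def\e{\varepsilon}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Err{\mathcal E}
\def\G{\mathcal G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Optimal Gaussian approximation of random subsequences of $\{n\alpha\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Koml\'os--Major--Tusn\'ady theorem for the empirical process of an arbitrary random walk on the circle. If the steps have Fourier coefficients $\varphi(h)$, then the smallest possible error of a Gaussian approximation, uniformly over all intervals and all times up to $N$, equals $\max_{h\ge1}h^{-1}\min(N,|1-\varphi(h)|^{-1})$ up to a power of $\log N$. No mixing, symmetry or moment condition is imposed. For subsequences $\{n_k\alpha\}$ with independent, identically distributed gaps of finite mean and $\alpha$ of strong Diophantine type $\gamma<2$, this gives an approximation by a Kiefer process with the optimal exponent $1-1/\gamma$. The limit distribution and the law of the iterated logarithm for the discrepancy follow, as does a conjecture of Berkes and Borda. For any distribution of the gaps and almost every $\alpha$ the error is only a power of $\log N$, and this remains true in every dimension.
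\end{abstract}

\section{Introduction}

Let $x_1,x_2,\dots$ be a sequence in the torus $\T^d=\R^d/\Z^d$. By a \textit{box} we mean a product $Q$ of $d$ arcs, with or without their endpoints, and $|Q|$ denotes its volume. The \textit{empirical process} and the \textit{discrepancy} of the sequence are
\[ \Delta_n(Q)=\sum_{k=1}^n I_Q(x_k)-n|Q|,\qquad D_N=\frac1N\sup_Q|\Delta_N(Q)| . \]
Our main interest is in the case $d=1$, $x_k=\{n_k\alpha\}$. For a specific irrational $\alpha$ and a specific sequence $(n_k)$ other than an arithmetic progression, even the order of $D_N$ is rarely known. Following work of Schatte and Weber, Berkes and Borda \cite{BB1} therefore studied the random sequences
\[ n_k=Y_1+\cdots+Y_k , \]
where the gaps $Y_j$ are independent, identically distributed (i.i.d.) and integer-valued. Let $\alpha$ have \textit{strong type} $\gamma$, that is, $0<\liminf_{h\to\infty}h^\gamma\|h\alpha\|<\infty$, where $\|\cdot\|$ is the distance to the nearest integer. For several classes of gaps they showed that, almost surely (a.s.) and up to logarithms, $D_N$ has order $N^{-\min(1/2,1/(\beta\gamma))}$. Here $\beta\in(0,2]$ is an index determined by the law of the gaps. For $\beta\gamma<2$ the discrepancy is thus about as large as that of an independent sample.

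How far does the resemblance go? For i.i.d.\ uniform points on the circle, the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} provides a Gaussian process $K_n(Q)$ with i.i.d.\ increments in $n$, called a \textit{Kiefer process}, for which
\begin{equation}\label{err}
\Err_N(K):=\max_{n\le N}\sup_Q|\Delta_n(Q)-K_n(Q)|
\end{equation}
is $O(\log^2N)$ a.s. The classical limit theorems for the discrepancy can all be read off from this one statement.

Much less is known for random subsequences. Berkes and Borda \cite{BB2} proved the functional central limit theorem and law of the iterated logarithm (LIL) for $\Delta_N$ when $\beta\gamma<1$, a condition which forces the gaps to have infinite mean. For positive gaps with finite mean they treated a single function $f$ of bounded variation \cite{BB3}. They approximated the centered sums of $f(n_k\alpha)$ by a Wiener process with error $O(N^{1/2-\e})$ when $\gamma<(3+\sqrt5)/4$, conjectured that $\gamma<2$ suffices, and left open the asymptotics of the discrepancy. For steps $\pm\alpha$ and a single smooth function, Dedecker, Doukhan and Merlev\`ede \cite{DDM} reached the error $N^{1/4}$ up to logarithms.

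There is also a general theory of strong approximation under dependence. Optimal rates for real-valued partial sums were found by Berkes, Liu and Wu \cite{BLW}. For empirical processes the subject goes back to Berkes and Philipp \cite{BP}. Dedecker, Merlev\`ede and Rio obtained the error $N^{1/2-\e}$ under dependence coefficients of order $k^{-1-\delta}$ \cite{DMR1}, and errors down to $N^{1/3}\log^CN$ for absolutely regular sequences \cite{DMR2}. The chain $\{n_k\alpha\}$, however, is not strongly mixing and has no spectral gap. If the gaps have finite variance, its distribution approaches uniformity no faster than $k^{-1/2}$.

In this paper we find, up to a power of $\log N$, the best possible error of Gaussian approximation for every random walk on the circle. We first state the result for the simplest random subsequence. Throughout, a \textit{Gaussian process} $G_n(Q)$ is centered, and its paths are continuous with respect to the distance $|Q\triangle Q'|$. We define $\Err_N(G)$ as in \eqref{err}, and we enlarge the probability space whenever necessary.

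\begin{prop}\label{simple}
Let $\P(Y_1=1)=\P(Y_1=2)=1/2$, and let $\alpha$ have strong type $1\le\gamma<2$.
\begin{enumerate}
\item[(i)] There is a Kiefer process $K$ such that, with an absolute constant $C$,
\[ \Err_N(K)=O\left(N^{1-1/\gamma}\log^CN\right)\quad\text{a.s.} \]
\item[(ii)] If $\gamma>1$, then every Gaussian process $G$, however it is coupled with the gaps, satisfies
\[ \Err_N(G)=\Omega\left(N^{1-1/\gamma}\log^{-7}N\right)\quad\text{a.s.} \]
\end{enumerate}
\end{prop}

For instance, the empirical process of $\{n_k\sqrt2\}$ stays within a power of $\log N$ of a Kiefer process, in spite of its slow mixing.

\section{Results}

Let $X_1,X_2,\dots$ be i.i.d.\ in $\T^d$, and let $x_k=S_k=X_1+\cdots+X_k$. Random subsequences correspond to $X_j=Y_j\alpha$. Write $e(x)=e^{2\pi ix}$, and for $h\in\Z^d$ put
\[ \varphi(h)=\E e(h\cdot X_1),\qquad u(h)=1-|\varphi(h)|^2 . \]
A \textit{white noise} is a family of standard circular complex Gaussian variables $\eta_k(h)$, $h\ne0$, which are independent except for the relation $\eta_k(-h)=\overline{\eta_k(h)}$. Given a white noise, let
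\begin{equation}\label{AR}
\zeta_0(h)=\eta_0(h),\qquad \zeta_k(h)=\varphi(h)\zeta_{k-1}(h)+\sqrt{u(h)}\,\eta_k(h),
\end{equation}
and define
\begin{equation}\label{GK}
G^*_n(Q)=\sum_{h\ne0}\widehat{I_Q}(h)\sum_{k=1}^n\zeta_k(h),\qquad
K_n(Q)=\sum_{h\ne0}\widehat{I_Q}(h)\frac{\sqrt{u(h)}}{1-\varphi(h)}\sum_{k=1}^n\eta_k(h).
\end{equation}
The Gaussian process $G^*$ always exists. It has the same covariance as the empirical process of the walk started from a uniform point. Whenever the second series defines a continuous process, $K$ is a Kiefer process, with
\[ \E K_n(Q)^2=n\sigma^2(Q),\qquad \sigma^2(Q)=\sum_{h\ne0}\frac{1-|\varphi(h)|^2}{|1-\varphi(h)|^2}\,|\widehat{I_Q}(h)|^2 . \]

\subsection{Irrationals of a given type}

We consider three classes of integer-valued gaps, each with an index $\beta$.
\begin{enumerate}
\item[(a)] $\E|Y_1|<\infty$ and $\E Y_1\ne0$. Here $\beta=1$.
\item[(b)] $0<\E Y_1^2<\infty$ and $\E Y_1=0$. Here $\beta=2$.
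\item[(c)] $\P(|Y_1|\ge x)\asymp x^{-\beta}$ for $x\ge1$, where $0<\beta<2$. In addition, $\E Y_1=0$ if $\beta>1$, and $\E(Y_1I_{\{|Y_1|<x\}})$ is bounded if $\beta=1$.
\end{enumerate}

\begin{prop}\label{types}
Let the gaps belong to one of these classes, and let $\alpha$ satisfy $\inf_{h\ge1}h^\gamma\|h\alpha\|>0$. The following hold a.s., with an absolute constant $C$.
\begin{enumerate}
\item[(i)] For a suitable coupling,
\[ \Err_N(G^*)=\begin{cases} O(\log^CN)&\text{if }\beta\gamma\le1,\\ O(N^{1-1/(\beta\gamma)}\log^CN)&\text{if }\beta\gamma>1.\end{cases} \]
If $\beta\gamma<2$, then the same bound holds for $\Err_N(K)$.
\item[(ii)] If $\alpha$ has strong type $\gamma$ and $\beta\gamma>1$, then for every Gaussian process $G$ and every coupling, $\Err_N(G)=\Omega(N^{1-1/(\beta\gamma)}\log^{-7}N)$.
\item[(iii)] $D_N=O(N^{-\min(1/2,1/(\beta\gamma))}\log^CN)$.
\end{enumerate}
\end{prop}

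This contains Proposition \ref{simple}. Besides the critical value $\beta\gamma=2$ found in \cite{BB1}, there is thus a second one, $\beta\gamma=1$, where the error changes from logarithmic to polynomial. In class (a), part (iii) matches the lower bounds of \cite{BB1} for nondegenerate gaps, and so determines the exponent left open in \cite[Section 2.3]{BB1}.

For $\beta\gamma<2$ the error is $o(\sqrt N)$. Hence $N^{-1/2}\Delta_N$ converges in distribution to $K_1$, and by the LIL for Gaussian vectors in a Banach space \cite[Chapter 8]{LT},
\begin{equation}\label{limits}
\sqrt N D_N\overset{d}{\longrightarrow}\sup_Q|K_1(Q)|,\qquad
\limsup_{N\to\infty}\frac{ND_N}{\sqrt{2N\log\log N}}=\sup_Q\sigma(Q)\quad\text{a.s.}
\end{equation}
A function $f$ of bounded variation is an integral of indicators of arcs against a finite signed measure, as one sees from the level sets of its monotone parts. The centered sums of $f(n_k\alpha)$ are therefore approximated by a Wiener process with the error in (i). In class (a) this proves the conjecture of \cite{BB3} mentioned above.

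\subsection{Almost every $\alpha$}

For typical $\alpha$, no assumption on positive gaps is needed and the dimension is arbitrary.

\begin{prop}\label{ae}
Let the gaps have any distribution on the positive integers, and let $d\ge1$. For almost every $\alpha\in\R^d$, the sequence $n_k\alpha\in\T^d$ can be coupled with $K$ so that
\[ \Err_N(K)=O(\log^CN)\quad\text{a.s.,} \]
where $C$ depends only on $d$. In particular, \eqref{limits} holds.
\end{prop}

\subsection{Main theorem}

For $h\in\Z^d$ let $|h|=\max_i|h_i|$ and $r(h)=\prod_i\max(1,|h_i|)$. Put
\[ b_N(h)=\frac1{1/N+|1-\varphi(h)|},\qquad B_N=\max_{h\ne0}\frac{b_N(h)}{r(h)}, \]
\begin{equation}\label{RN}
R_N=B_N+\Bigg(\sum_{\substack{0<|h|,|h'|\le N^3\\ h\ne h'}}\frac{\min(b_N(h),b_N(h'))\,b_N(h-h')}{r(h)r(h')}\Bigg)^{1/2}.
\end{equation}
Roughly speaking, $b_N(h)$ is the time for which $e(h\cdot S_k)$ remains almost constant, cut off at $N$. Both $B_N$ and $R_N$ are nondecreasing in $N$.

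\begin{thm}\label{main}
Let $S_k$ be an arbitrary random walk on $\T^d$.
\begin{enumerate}
\item[(i)] The walk can be coupled with a white noise so that
\[ \Err_N(G^*)=O(R_N\log^CN)\quad\text{a.s.,} \]
where $C$ depends only on $d$. If $d=1$, then $R_N=O(B_N\log^2N)$.
\item[(ii)] Suppose that $R_N=O(N^\theta\log^aN)$ with $0\le\theta<1/2$ and $a\ge0$. Then the Kiefer process $K$ exists, and in the same coupling
\[ \Err_N(K)=O(N^\theta\log^{a+C}N)\quad\text{a.s.} \]
\item[(iii)] For every Gaussian process $G$ and every coupling, almost surely
\[ \Err_N(G)\ge B_N\log^{-7}N\quad\text{for all large }N. \]
\end{enumerate}
\end{thm}

On the circle, the optimal error is therefore $B_N(\log N)^{O(1)}$ for every step distribution. We have not tried to optimize the powers of the logarithm. For $d\ge2$ we do not determine to what extent the second term in \eqref{RN} is necessary.

The proof works with all the exponential sums $\sum_{k\le N}e(h\cdot S_k+\nu k/N)$ at once. We reveal the walk in $O(\log N)$ rounds, on finer and finer random sets of times; conditioning scale by scale is an idea that goes back to \cite{KMT}. Each round contributes a sum of conditionally independent vectors. These vectors are small, because an exponential sum along a bridge of the walk has small expectation (Lemma \ref{bridge}). Their sum is consequently close to a conditionally Gaussian vector.

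The main difficulty is that the covariance of this vector is random, and different frequencies may be very strongly correlated. We remove each correlation by moving only the less important of the two coordinates involved. The total cost is controlled by the sums in Section \ref{sums}.

\section{Some Diophantine sums}\label{sums}

Fix $N\ge4$, and put $L=\log N$, $B=B_N$, $R=R_N$. We write $x\ll y$ if $x\le Cy$, and $x\lesssim y$ if $x\le CL^Cy$. Until the end of Section \ref{expsec}, these constants $C$ depend only on $d$.

We regard $\chi=(h,\nu)\in\Z^d\times\Z/N\Z$, where $|\nu|\le N/2$, as the function $\chi(k,x)=e(h\cdot x+\nu k/N)$, and we write the group of these functions additively. Likewise $\chi'=(h',\nu')$ and $\chi_i=(h_i,\nu_i)$. With $\langle\nu\rangle=\max(1,|\nu|)$, let
\[ \varphi(\chi)=\varphi(h)e(\nu/N),\qquad b(\chi)=\frac1{1/N+|1-\varphi(\chi)|},\qquad c(\chi)=\frac1{r(h)\langle\nu\rangle}. \]
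Thus $1/3\le b(\chi)\le N$. We abbreviate $b(h,0)=b_N(h)$ to $b(h)$. Let $\Lambda$ be the set of all $\chi$ with $0<|h|\le N^3$.

\begin{lem}\label{count}
The following hold for every $N\ge1$.
\begin{enumerate}
\item[(i)] $b(\chi\pm\chi')\ge\frac14\min(b(\chi),b(\chi'))$.
\item[(ii)] Let $H\subset\Z^d$ be a product of intervals, and let $A\subseteq H$ satisfy $b(h-h')\ge t>0$ for all $h,h'\in A$. Then $|A|-1\ll B|H|/t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z=\chi(1,X_1)$ and $z'=\chi'(1,X_1)$. We have $1-zz'=(1-z)+(1-z')-(1-z)(1-z')$ and $\E|1-z|^2\le2|1-\varphi(\chi)|$. By the Cauchy--Schwarz inequality, the even function $|1-\varphi(\chi)|^{1/2}$ is therefore subadditive. This gives (i).

In (ii), distinct elements of $A$ satisfy $r(h-h')\ge t/B$. A product of intervals with fewer than $t/B$ points thus contains at most one of them. If $H$ is not itself that small, repeated halving cuts it into $O(B|H|/t)$ such products or single points.
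\end{proof}

\begin{prop}\label{dioph}
With $\chi,\chi'$ running over $\Lambda$,
\begin{gather}
\sum_\chi c(\chi)b(\chi)\lesssim R,\label{D1}\\
\sum_{\chi,\chi':\ h\ne h'}c(\chi)c(\chi')b(\chi')b(\chi-\chi')\lesssim R^2,\label{D2}\\
\max_\chi\sum_{\chi'}\min\left(\frac1N,\frac{c(\chi')}R\right)b(\chi-\chi')\lesssim1 .\label{D3}
\end{gather}
Moreover, $R\ll L^2B$ if $d=1$.
\end{prop}

\begin{proof}
If $0\in H$ and $t\le N$, then by Lemma \ref{count} there are $O(B|H|/t)$ nonzero $h\in H$ with $b(h)\ge t$. Summing over dyadic $t$ and dyadic ranges of the coordinates of $h$, we obtain
\begin{equation}\label{TN}
T_N:=\sum_{0<|h|\le2N^3}\frac{b(h)}{r(h)}\ll L^{d+1}B .
\end{equation}
If $h,h'$ are linearly dependent and $|h|\ge|h'|$, then $r(h-h')\le2^dr(h)$. Hence
\begin{equation}\label{parallel}
\text{linearly dependent pairs contribute }O(T_N^2)\text{ to the sum in \eqref{RN}.}
\end{equation}
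This proves the last assertion.

Next we sum over $\nu$. If $b(h,\nu)\ge t$ and $b(h,\nu')\ge t$, then $b(0,\nu-\nu')\ge t/4$. For a fixed $h$ there are therefore $O(N/t)$ values of $\nu$ with $b(h,\nu)\ge t$. Also,
\begin{equation}\label{smallnu}
b(h,\nu)\le2b(h)\qquad\text{if }|\nu|\le N/(4\pi b(h)),
\end{equation}
while $1/\langle\nu\rangle\ll b(h)/N$ for the other $\nu$. It follows that
\begin{equation}\label{row}
\sum_\nu b(h,\nu)\ll NL,\qquad \sum_\nu\frac{b(h,\nu)}{\langle\nu\rangle}\ll Lb(h).
\end{equation}
Together with \eqref{TN}, this gives \eqref{D1}.

By Lemma \ref{count} (i), the smaller of $b(\chi')$ and $b(\chi-\chi')$ is at most $4b(\chi)$, so
\[ b(\chi')b(\chi-\chi')\ll b(\chi)b(\chi')+\min(b(\chi),b(\chi'))\,b(\chi-\chi'). \]
In view of \eqref{D1}, \eqref{TN} and \eqref{RN}, estimate \eqref{D2} will follow if we show that for fixed $h,h'$,
\[ \sum_{\nu,\nu'}\frac{\min(b(\chi),b(\chi'))\,b(\chi-\chi')}{\langle\nu\rangle\langle\nu'\rangle}
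\lesssim b(h)b(h')+\min(b(h),b(h'))\,b(h-h'). \]
By symmetry we may restrict the sum to $\langle\nu\rangle\le\langle\nu'\rangle$. If $|\nu'|>N/(4\pi b(h'))$, we bound the minimum by $b(\chi)$ and use $1/\langle\nu'\rangle\ll b(h')/N$. Summing over $\nu'$ and then over $\nu$ by \eqref{row} gives the first term on the right. Otherwise we use $b(\chi')\le2b(h')$, which is \eqref{smallnu}, and $1/\langle\nu'\rangle\le2/\langle\nu-\nu'\rangle$. Summing in the same order gives the second term.

Finally, let $H$ be a product of intervals in $\Z^d$ and let $J$ be an interval in $\Z/N\Z$. Call $h\in H$ occupied if $b(h,\nu)\ge t$ for some $\nu\in J$. Two occupied values satisfy $1/b(h-h')\le4/t+2\pi|J|/N$. By Lemma \ref{count} (ii), their number is $\ll1+B|H|(1/t+|J|/N)$. Each has $O(\min(|J|,N/t))$ corresponding values of $\nu$. Thus $b\ge t$ at $O((N+B|H||J|)/t)$ points of $H\times J$, and
\[ \sum_{\chi\in H\times J}b(\chi)\ll L(N+B|H||J|). \]
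Now cover $\Lambda$ by $O(L^{d+1})$ dyadic sets $H\times J$ on which $c\ll1/(|H||J|)$, and apply the last bound to the sets $\chi-(H\times J)$. This proves \eqref{D3}.
\end{proof}

By symmetry and the inequality of the means, \eqref{D2} also gives
\begin{equation}\label{D4}
\sum_{\chi_1,\chi_2:\ h_1\ne h_2}c(\chi_1)c(\chi_2)\sqrt{b(\chi_1)b(\chi_2)}\;b(\chi_1-\chi_2)\lesssim R^2 .
\end{equation}

\section{Two coupling lemmas}

We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable. The first lemma concerns independent vectors. Its proof is the martingale embedding method of Eldan, Mikulincer and Zhai \cite{EMZ}, with the matrix square roots compared in operator norm.

\begin{lem}\label{indep}
Let $q\ge2$, and let $\xi_1,\dots,\xi_n$ be independent centered vectors in a Euclidean space, with $|\xi_i|\le1$. Assume that $n$ and the dimension are at most $e^q$. Then $\Xi=\sum_i\xi_i$ can be coupled with a centered Gaussian vector $g$ of the same covariance so that
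\[ \|\langle f,\Xi-g\rangle\|_q\ll q^3|f|\qquad\text{for every vector }f. \]
\end{lem}

\begin{proof}
We use standard facts on continuous martingales, see \cite{RY}. Realize the $\xi_i$ as functions of independent Brownian motions. Taking conditional expectations gives independent continuous martingales in the unit ball, which run from $0$ to $\xi_i$. Reparametrize each by the trace of its quadratic variation. The resulting martingale $a_i(t)$ stops at $\xi_i$ at some time $\tau_i$, and $d\langle a_i\rangle=A_{i,t}\,dt$, where $A_{i,t}$ is positive semidefinite with trace $I_{\{t<\tau_i\}}$. Since $|a_i(t)|^2-\min(t,\tau_i)$ is a martingale, the conditional expectation of $(\tau_i-t)_+$ at time $t$ is at most 1. Hence $\P(\tau_i>t)\le2^{1-t/2}$.

Put $A_t=\sum_iA_{i,t}$ and $\bar A_t=\E A_t$. On an enlarged space there is a Brownian motion $W$ with $\Xi=\int_0^\infty A_t^{1/2}dW_t$. Let $g=\int_0^\infty\bar A_t^{1/2}dW_t$; it has the required law. By the Burkholder--Davis--Gundy and Minkowski inequalities,
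\begin{equation}\label{BDG}
\|\langle f,\Xi-g\rangle\|_q^2\ll q|f|^2\int_0^\infty\|\rho_t\|_q^2\,dt,\qquad \rho_t=\|A_t^{1/2}-\bar A_t^{1/2}\|_{\rm op}.
\end{equation}

Fix $t$, and for $s>0$ let
\[ \delta_s=\|(\bar A_t+s)^{-1/2}(A_t-\bar A_t)(\bar A_t+s)^{-1/2}\|_{\rm op}\le n/s. \]
After this normalization the independent summands $A_{i,t}$ are positive semidefinite and have norm at most $1/s$, and their means add up to at most the identity. The matrix Bernstein inequality \cite{T} gives $\|\delta_s\|_q\ll\sqrt{q/s}$ for $s\ge q$. Considering $\delta_s\le1/2$ and $\delta_s>1/2$ separately, we see that $(\bar A_t+s)^{-1}-(A_t+s)^{-1}$ has norm at most $2\min(1,\delta_s)/s$. The formula
\[ A_t^{1/2}-\bar A_t^{1/2}=\frac1\pi\int_0^\infty\sqrt s\,\big((\bar A_t+s)^{-1}-(A_t+s)^{-1}\big)\,ds \]
now yields
\[ \|\rho_t\|_q\ll\int_0^q\frac{ds}{\sqrt s}+\int_q^{q+n^2}\frac{\sqrt q}s\,ds+\int_{n^2}^\infty\frac{n}{s^{3/2}}\,ds\ll q^{3/2}. \]
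We use this for $t\le4q^2$. For larger $t$ we have $\|\rho_t\|_q\le2\sqrt n\,(n2^{1-t/2})^{1/q}$, because $A_t=0$ unless some $\tau_i>t$. The integral in \eqref{BDG} is thus $O(q^5)$.
\end{proof}

The second lemma is a linear version of the transport argument for Stein kernels in \cite{LNP}. What matters for us is that $T$ need not be symmetric or small.

\begin{lem}\label{flow}
Let $A$ and $W$ be positive definite operators on a Euclidean space, and let $A-W=T+T^*$. There is an invertible linear map which takes a vector $g_0\sim\mathcal N(0,W)$ to a vector $g_1\sim\mathcal N(0,A)$, such that
\[ \|\langle f,g_1-g_0\rangle\|_2\le2|W^{-1/2}T^*f|\qquad\text{for every }f. \]
\end{lem}

\begin{proof}
Let $A_t=(1-t)W+tA$, and solve $g_t'=TA_t^{-1}g_t$ on $[0,1]$. The covariance $\Sigma_t$ of $g_t$ satisfies $\Sigma_t'=TA_t^{-1}\Sigma_t+\Sigma_tA_t^{-1}T^*$, whose unique solution with $\Sigma_0=W$ is $A_t$. Since $A_t\ge(1-t)W$,
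\[ \|\langle f,g_t'\rangle\|_2=|A_t^{-1/2}T^*f|\le(1-t)^{-1/2}|W^{-1/2}T^*f|. \]
Integrating over $t$ finishes the proof.
\end{proof}

\section{Gaussian approximation of exponential sums}\label{expsec}

Let $q=\lceil10dL\rceil$. Then $|\Lambda|\le e^q$, and the $L^q$ norm of the maximum of $N^{O(1)}$ variables exceeds the largest of their norms by at most a constant factor. Let $\mathcal V$ be the real vector space of all $z\in\mathbb C^\Lambda$ with $z(-\chi)=\overline{z(\chi)}$. Call $f\in\mathcal V$ \textit{admissible} if $|f(\chi)|\le c(\chi)$ for all $\chi$, and write $f\cdot z=\sum_\chi f(\chi)z(\chi)$. Put $\lambda=1-1/N$ and
\[ Z(\chi)=\sum_{k=1}^N\chi(k,S_k). \]

\begin{prop}\label{expprop}
The steps $X_1,\dots,X_N$ can be coupled with a white noise so that the vector
\[ \widetilde Z(\chi)=\frac{\sqrt{u(h)}}{1-\lambda\varphi(\chi)}\sum_{k=1}^N\eta_k(h)e(\nu k/N)\qquad(\chi\in\Lambda) \]
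satisfies $\|f\cdot(Z-\widetilde Z)\|_q\lesssim R$ for every admissible $f$.
\end{prop}

The proof occupies the rest of this section. We have $|1-\lambda\varphi(\chi)|\asymp1/b(\chi)$ and $u(h)\le2/b(\chi)$. Consider the martingale
\[ M(\chi)=\sum_{k=0}^{N-1}\chi(k,S_k)\big(\chi(1,X_{k+1})-\varphi(\chi)\big). \]
It satisfies $\E|M(\chi)|^2=Nu(h)$ and $M(\chi)=(1-\varphi(\chi))Z(\chi)+O(1)$. Consequently
\begin{equation}\label{gordin}
Z(\chi)=\frac{M(\chi)}{1-\lambda\varphi(\chi)}+O(b(\chi)).
\end{equation}
We shall also use Rosenthal's inequality \cite{H}: a martingale whose differences are bounded by $J$ and whose predictable quadratic variation is $V$ has $L^q$ norm $\ll q(\|V\|_q^{1/2}+J)$.

\subsection{Two moment estimates}

The first estimate shows that conditioning on the endpoint of the walk does not destroy the cancellation in the mean of an exponential sum. It requires no local limit theorem.

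\begin{lem}\label{bridge}
For all $n\ge1$, $s\ge1$ and $\chi$,
\[ \bigg\|\E\Big(\sum_{k=1}^n\chi(k,S_k)\,\Big|\,S_n\Big)\bigg\|_s\ll\frac{s^2}{|1-\varphi(\chi)|}. \]
\end{lem}

\begin{proof}
Let $z_i=\chi(1,X_i)$, $m=\frac1n\sum_iz_i$ and $v=\sum_i|z_i-m|^2=\frac1n\sum_{i<j}|z_i-z_j|^2$. Let $U$ be the average of $\sum_kz_1\cdots z_k$ over all permutations of the steps. Since $S_n$ is invariant under permutations, it suffices by Jensen's inequality to estimate $\|U\|_s$. Note that
\begin{equation}\label{perm}
(1-m)\sum_{k=1}^nz_1\cdots z_k=\sum_{k=1}^nz_1\cdots z_{k-1}(z_k-m)+O(1).
\end{equation}
Generate a random permutation by giving the indices independent uniform times in $[0,1]$. With $w_j=1-t+tz_j$, the average of the sum on the right of \eqref{perm} is
\[ \int_0^1\sum_i(z_i-m)\prod_{j\ne i}w_j\,dt=-\int_0^1\frac tn\sum_{i<j}(z_i-z_j)^2\prod_{l\ne i,j}w_l\,dt . \]
Here we used the identity $\sum_i(z_i-m)a_i=\frac1n\sum_{i<j}(z_i-z_j)(a_i-a_j)$. Now $|w_l|^2=1-t(1-t)|1-z_l|^2$ and $\sum_l|1-z_l|^2\ge v$. The modulus of the last integral is therefore
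\[ \ll v\int_0^1e^{-t(1-t)v/2}\,dt\ll1 . \]
We have proved the deterministic bound $|1-m||U|\ll1$.

Let $\rho=|1-\varphi(\chi)|$, and write $|m-\varphi(\chi)|=\omega(\sqrt{\rho/n}+1/n)$. The variance of $z_i$ is at most $2\rho$, so Bernstein's inequality gives $\|\omega\|_{2s}\ll s$. As $|U|\le n$,
\[ \rho|U|\ll1+|U||m-\varphi(\chi)|\le1+\omega\big(\sqrt{\rho|U|}+1\big). \]
Hence $\rho|U|\ll1+\omega^2$, and the lemma follows.
\end{proof}

\begin{lem}\label{additive}
Let $a=(a_\chi)$ be a finite family of bounded complex random variables. Put $\Psi(k,x)=\E|\sum_\chi a_\chi\chi(k,x)|^2$ and
\[ \mathcal D(a)=N\sum_\chi\E|a_\chi|^2+\sum_{\chi_1,\chi_2:\ h_1\ne h_2}\E|a_{\chi_1}a_{\chi_2}|\;b(\chi_1-\chi_2). \]
Let $\e_0=1$, and let $\e_1,\e_2,\dots$ be i.i.d.\ Bernoulli variables with mean $p\in(0,1]$, independent of the walk. Then
\[ \Big\|\sum_{k=0}^{N-1}\Psi(k,S_k)\Big\|_q\ll q\mathcal D(a),\qquad
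\Big\|\sum_{k=0}^{N-1}\e_k\Psi(k,S_k)\Big\|_q\ll q\big(p\mathcal D(a)+\sup\Psi\big). \]
\end{lem}

\begin{proof}
We claim that $\sum_{k=i}^{N-1}\E\Psi(k,x+S_{k-i})\ll\mathcal D(a)$ for all $0\le i<N$ and all $x$. Expand the square. The terms with $h_1=h_2$ add up to a nonnegative function of $k$ alone. Its sum over $i\le k<N$ is at most its sum over a full period, which equals $N\sum_\chi\E|a_\chi|^2$. Each of the other terms leads to a geometric sum with ratio $\varphi(\chi_1-\chi_2)$ and at most $N$ terms, and such a sum is $O(b(\chi_1-\chi_2))$. This proves the claim.

Both estimates now follow from Khasminskii's lemma: if $F_k\ge0$ are adapted and $\E(\sum_{k\ge i}F_k\mid\mathcal F_i)\le y$ for all $i$, then $\E(\sum_kF_k)^q\le q!\,y^q$. (Expand the power, order the indices and condition successively.)
\end{proof}

\subsection{Decomposition into levels}

Extend the walk to infinite time. Independently of it, choose i.i.d.\ marks $\ell_1,\ell_2,\dots$ with $\P(\ell_k\ge l)=2^{-l}$ for $l=0,1,\dots$, and let $\ell_0=\infty$. For a given level $l$, let $0=t_0<t_1<\cdots$ be the times with mark at least $l$. We call the intervals $(t_j,t_{j+1}]$ the \textit{$l$-blocks}. Let $\G_l$ be generated by these times, their marks and the positions $S_{t_j}$. Then $\G_0\supseteq\G_1\supseteq\cdots$. We use the levels $l\le l_0$, where $N\le2^{l_0}<2N$.

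For an $l$-block $I=(t,t']$ let
\[ U_I(\chi)=\E\Big(\sum_{k\in I}\chi(k-t,S_k-S_t)\,\Big|\,\G_l\Big). \]
This is a function of the length $t'-t$ and the displacement $S_{t'}-S_t$. If $l\ge1$, then $I$ is a union of $(l-1)$-blocks $I'=(s,s']$, its \textit{children}, and we put
\[ \xi_I(\chi)=\sum_{I'}\chi(s-t,S_s-S_t)\,U_{I'}(\chi)-U_I(\chi). \]
The vectors $\xi_I\in\mathcal V$ are $\G_{l-1}$-measurable. Given $\G_l$ they are independent and centered, and the conditional law of $\xi_I$ depends only on the length and the displacement of $I$.

Let $\bar b_l(\chi)=\min(2^l,b(\chi))$. The length of the $j$th $l$-block is geometric with mean $2^l$. By Lemma \ref{bridge} and the trivial estimate, $\|U_I(\chi)\|_s\ll s^2\bar b_l(\chi)$ for all $s\ge1$. The number of its children is geometric with mean 2, and is independent of their lengths and steps. Hence
\begin{equation}\label{children}
\Big\||U_I(\chi)|+\sum_{I'}|U_{I'}(\chi)|\Big\|_s\ll s^3\bar b_l(\chi).
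\end{equation}

Write $U_j,\xi_j$ for the vectors of the block $(t_j,t_{j+1}]$, and let
\[ \Phi_l(\chi)=\sum_{t_j<N}\chi(t_j,S_{t_j})U_j(\chi),\qquad \Xi_l(\chi)=\sum_{t_j<N}\chi(t_j,S_{t_j})\xi_j(\chi). \]
Clearly $\Phi_0=Z$. The sums $\Xi_l$ and $\Phi_{l-1}-\Phi_l$ differ only by some children of the last block. The number of terms in $\Phi_{l_0}$ has $L^{2q}$ norm $O(q)$. Taking the maximum over $j<N$ in \eqref{children}, we conclude that
\begin{equation}\label{decomp}
\Big\|Z(\chi)-\sum_{l=1}^{l_0}\Xi_l(\chi)\Big\|_q\lesssim b(\chi).
\end{equation}

We now truncate. By \eqref{children} with $s=q^3$, there is an event of probability at least $1-|\Lambda|e^{-q^3}$ on which $|\xi_j(\chi)|\ll q^9\bar b_l(\chi)$ for all $\chi\in\Lambda$. Replace $\xi_j$ by zero when this inequality fails, and then subtract the conditional mean given $\G_l$. By H\"older's inequality, this changes $\xi_j(\chi)$ by $\lesssim b(\chi)/N$ in $L^q$. We keep the notation $\xi_j,\Xi_l$ for the modified vectors. Then \eqref{decomp} and the conditional independence properties remain valid, and in addition
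\begin{equation}\label{bounded}
|\xi_j(\chi)|\lesssim\bar b_l(\chi)\qquad(\chi\in\Lambda).
\end{equation}

\subsection{A single level}

Fix $1\le l\le l_0$, and let $p=2^{-l}$. The matrices
\[ \mathsf C_j(\chi,\chi')=\E\big(\xi_j(\chi)\overline{\xi_j(\chi')}\,\big|\,\G_l\big) \]
are functions of the i.i.d.\ pairs (length, displacement). Put $v(\chi)=v_l(\chi)=p\,\E\mathsf C_0(\chi,\chi)$. By \eqref{bounded} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Cbounds}
|\mathsf C_j(\chi,\chi')|\lesssim\bar b_l(\chi)\,\mathsf C_j(\chi',\chi')^{1/2},\qquad v(\chi)\lesssim b(\chi),\qquad v(\chi)/p\lesssim b(\chi)^2 .
\end{equation}
The conditional covariance of $\Xi_l$ is
\[ A(\chi,\chi')=\sum_{t_j<N}\mathsf C_j(\chi,\chi')\,(\chi-\chi')(t_j,S_{t_j}). \]
We wish to replace it by the deterministic diagonal matrix $\bar A$ with entries $Nv(\chi)$.

Introduce the weights
\[ w(\chi)=Rb(\chi)/c(\chi),\qquad W(\chi)=Nv(\chi)+w(\chi). \]
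We measure the importance of a coordinate by $c(\chi)b(\chi)$. Let $\omega(\chi,\chi')$ be $1$, $1/2$ or $0$ according as $c(\chi)b(\chi)$ is less than, equal to or greater than $c(\chi')b(\chi')$, and set
\[ T(\chi,\chi')=\omega(\chi,\chi')\,(A-\bar A)(\chi,\chi'). \]
Then $T+T^*=A-\bar A$. Since $b$ and $c$ are even, $T$ maps $\mathcal V$ to itself.

\begin{lem}\label{cov}
Let $f$ be admissible, and let $\Theta(\chi')=\sum_\chi f(\chi)T(\chi,\chi')$. Then
\[ \sum_{\chi'}\frac{\|\Theta(\chi')\|_q^2}{W(\chi')}\lesssim R^2 . \]
\end{lem}

\begin{proof}
Fix $\chi'$. We write $b,c,v$ for the values at $\chi$, use primes for the values at $\chi'$, and write $b_i,c_i$ for the values at $\chi_i$. Let $f_*(\chi)=\omega(\chi,\chi')f(\chi)$. The purpose of the ordering is the inequality
\begin{equation}\label{order}
|f_*(\chi)|^2\,b\le c\,c'b' .
\end{equation}
Let
\[ F_j(k,x)=\sum_\chi f_*(\chi)\,\mathsf C_j(\chi,\chi')\,(\chi-\chi')(k,x),\qquad \bar F=\E F_0, \]
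and let $\e_k=I_{\{\ell_k\ge l\}}$. In $p\sum_{k=0}^{N-1}\bar F(k,S_k)$, the terms with $h=h'$ and $\nu\ne\nu'$ sum to zero. The term $\chi=\chi'$ gives $f_*(\chi')Nv'$, which is exactly the contribution of $\bar A$ to be subtracted. Hence $\Theta(\chi')=\Theta_1+\Theta_2+\Theta_3$, where
\[ \Theta_1=\sum_{t_j<N}(F_j-\bar F)(t_j,S_{t_j}),\qquad \Theta_2=\sum_{k=0}^{N-1}(\e_k-p)\bar F(k,S_k), \]
\[ \Theta_3=\sum_{\chi:\ h\ne h'}a(\chi)\sum_{k=0}^{N-1}(\chi-\chi')(k,S_k),\qquad a(\chi)=pf_*(\chi)\,\E\mathsf C_0(\chi,\chi'). \]

\textit{The first two terms.} By \eqref{bounded} and \eqref{D1}, $|F_j|\lesssim b'R$. Let $\Psi=\E|F_0|^2$. The sum $\Theta_1$ is a martingale in $j$, with predictable variation at most $\sum_{k<N}\e_k\Psi(k,S_k)$. Given the walk, the terms of $\Theta_2$ with $k\ge1$ are independent and centered, with total variance at most $p\sum_{k<N}\Psi(k,S_k)$. Rosenthal's inequality and Lemma \ref{additive} give
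\[ \|\Theta_1\|_q^2+\|\Theta_2\|_q^2\lesssim b'^2R^2+p\mathcal D, \]
where $\mathcal D$ is formed from the coefficients of $F_0$. We use \eqref{Cbounds}, with $\bar b_l\le b$ in the first part of $\mathcal D$ and $\bar b_l\le\sqrt{b/p}$ in the second. This gives
\[ p\mathcal D\lesssim Nv'\sum_\chi|f_*(\chi)|^2b^2+\frac{v'}p\sum_{h_1\ne h_2}c_1c_2\sqrt{b_1b_2}\,b(\chi_1-\chi_2)
\lesssim Nv'c'b'R+b'^2R^2 \]
by \eqref{order}, \eqref{D1} and \eqref{D4}. The right hand side equals $c'b'R\,W'$. After division by $W'$ and summation over $\chi'$, these two terms therefore contribute $\lesssim R^2$.

\textit{The third term.} Here $|a(\chi)|\le|f_*(\chi)|\sqrt{vv'}\lesssim|f_*(\chi)|\sqrt{bv'}$. For convenience, redefine $a(\chi)=0$ when $h=h'$. Put $J=\sum_\chi|a(\chi)|\,b(\chi-\chi')$ and
\[ \mathcal S=N\sum_\chi|a(\chi)|^2b(\chi-\chi')+\sum_{h_1\ne h_2}|a(\chi_1)a(\chi_2)|\,b(\chi_1-\chi_2)\,b(\chi_1-\chi'). \]
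By \eqref{gordin}, $\Theta_3$ equals a martingale with differences $O(J)$, plus a term $O(J)$. The predictable variation of this martingale is a sum $\sum_{k<N}\Psi(k,S_k)$ as in Lemma \ref{additive}, where the coefficient of $\chi-\chi'$ is
\[ a(\chi)\,\frac{(\chi-\chi')(1,X_1)-\varphi(\chi-\chi')}{1-\lambda\varphi(\chi-\chi')}. \]
This coefficient has second moment $O(|a(\chi)|^2b(\chi-\chi'))$, so the corresponding quantity $\mathcal D$ is $O(\mathcal S)$.

Also $J^2\lesssim\mathcal S$. Indeed, the pairs in $J^2$ with $h_1=h_2$ are covered by the first part of $\mathcal S$, by the Cauchy--Schwarz inequality and the first bound in \eqref{row}. For the other pairs, Lemma \ref{count} (i) gives
\[ b(\chi_1-\chi')\,b(\chi_2-\chi')\le4b(\chi_1-\chi_2)\big(b(\chi_1-\chi')+b(\chi_2-\chi')\big). \]
Thus $\|\Theta_3\|_q^2\lesssim\mathcal S$.

By \eqref{Cbounds} we have $v'/W'\lesssim\min(1/N,c'/R)$. Using \eqref{order} once more, we find
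\begin{multline*}
\frac{\mathcal S}{W'}\lesssim\sum_{\chi:\ h\ne h'}c\,c'b'\,b(\chi-\chi')\\
+\sum_{h_1\ne h_2}c_1c_2\sqrt{b_1b_2}\,b(\chi_1-\chi_2)\min\Big(\frac1N,\frac{c'}R\Big)b(\chi_1-\chi').
\end{multline*}
Sum over $\chi'$. The first part is $\lesssim R^2$ by \eqref{D2}, and the second by \eqref{D3} and \eqref{D4}.
\end{proof}

\begin{lem}\label{level}
Using $\G_{l-1}$ and independent auxiliary randomness, one can construct a vector $g_l\in\mathcal V$ whose conditional law given $\G_l$ is $\mathcal N(0,\bar A)$, such that $\|f\cdot(\Xi_l-g_l)\|_q\lesssim R$ for every admissible $f$.
\end{lem}

\begin{proof}
We work conditionally on $\G_l$. First give $\mathcal V$ the norm $(\sum_\chi|z(\chi)|^2/w(\chi))^{1/2}$. By \eqref{bounded} and \eqref{D1}, each summand of $\Xi_l$ has norm $\lesssim1$. An admissible functional has squared norm at most
\begin{equation}\label{dual}
\sum_\chi c(\chi)^2w(\chi)\lesssim R^2 .
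\end{equation}
Lemma \ref{indep} therefore replaces $\Xi_l$ by a vector with conditional law $\mathcal N(0,A)$, at a cost $\lesssim R$ in $L^q$ for each admissible $f$. The conclusion of that lemma is a closed condition on the joint law, so the coupling can be selected measurably.

Add an independent Gaussian vector with covariance $\operatorname{diag}w$. By \eqref{dual} this again costs $\lesssim R$. Now apply Lemma \ref{flow}, in the standard inner product of $\mathcal V$, to the operators $A+\operatorname{diag}w$ and $\operatorname{diag}W$, whose difference is $T+T^*$. The inverse of the resulting map produces a vector with conditional law $\mathcal N(0,\operatorname{diag}W)$. It changes the value of the functional by a conditionally Gaussian variable of variance at most $4\sum_{\chi'}|\Theta(\chi')|^2/W(\chi')$. By Minkowski's inequality and Lemma \ref{cov}, this change has $L^q$ norm $\lesssim R$.

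Finally, split the last vector into independent Gaussian vectors with covariances $\bar A$ and $\operatorname{diag}w$, and discard the second, using \eqref{dual} again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expprop}]
Use independent auxiliary randomness at the different levels. The vectors $g_{l+1},\dots,g_{l_0}$ depend only on $\G_l$ and on their own auxiliary variables, while the conditional law of $g_l$ given all of these is deterministic. So the $g_l$ are independent. Their sum can be written as $s(\chi)g(\chi)$, where $s(\chi)=(N\sum_lv_l(\chi))^{1/2}$ and $g\in\mathcal V$ is Gaussian with identity covariance.

It remains to identify $s(\chi)$. The variables $\Xi_l(\chi)$ are orthogonal, and the expected number of $l$-blocks with $t_j<N$ is $1+2^{-l}(N-1)$. By Wald's identity,
\[ \E\Big|\sum_l\Xi_l(\chi)\Big|^2=s(\chi)^2+\sum_l(2^l-1)v_l(\chi), \]
and the last sum is $\lesssim b(\chi)^2$ by \eqref{Cbounds}. Comparing with \eqref{decomp} and \eqref{gordin}, we obtain
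\begin{equation}\label{variance}
\left|s(\chi)-\frac{\sqrt{Nu(h)}}{|1-\lambda\varphi(\chi)|}\right|\lesssim b(\chi).
\end{equation}
For $1\le k\le N$ and $0<|h|\le N^3$, define
\[ \eta_k(h)=\frac1{\sqrt N}\sum_\nu g(\chi)\,\frac{1-\lambda\varphi(\chi)}{|1-\lambda\varphi(\chi)|}\,e(-\nu k/N), \]
and choose the remaining $\eta_k(h)$ independently. This is a white noise, and $\widetilde Z(\chi)=g(\chi)\sqrt{Nu(h)}/|1-\lambda\varphi(\chi)|$. By \eqref{D1}, the coordinatewise errors in \eqref{decomp} and \eqref{variance} cost $\lesssim R$ for an admissible $f$. Summing Lemma \ref{level} over the $O(L)$ levels completes the proof.
\end{proof}

\section{Proof of the upper bounds}

We use the following consequence of Dudley's entropy bound and Gaussian concentration \cite{LT}. Suppose that a centered Gaussian family $V_n(Q)$, $n\le N$, satisfies
\[ \E|V_n(Q)-V_n(Q')|^2\ll N^2|Q\triangle Q'|^\e \]
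with a fixed $\e>0$. Since boxes have polynomial covering numbers, it has a continuous version, and
\begin{equation}\label{dudley}
\Big\|\max_{n\le N}\sup_Q|V_n(Q)|\Big\|_q\ll\sqrt q\,\Big(1+\max_{n\le N}\sup_Q\|V_n(Q)\|_2\Big).
\end{equation}
The same estimate holds for the increments $V_n(Q)-V_n(Q')$ over any set of pairs. By Parseval's identity, this applies to $G^*$ with $\e=1$.

\begin{proof}[Proof of Theorem \ref{main} (i)]
For each $N=4,8,16,\dots$, apply Proposition \ref{expprop} to the steps $X_{N+1},\dots,X_{2N}$, independently for different $N$. Multiply the noise at frequency $h$ by $e(h\cdot S_N)$, and call the result $\eta_{N+k}(h)$, $1\le k\le N$. Given the earlier blocks, this multiplication does not change its law. Adding independent variables for the indices $0,\dots,4$, we obtain a white noise. Define $G^*$ by \eqref{AR} and \eqref{GK}.

Fix one such $N$. The recursion \eqref{AR} gives
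\[ (1-\lambda\varphi(\chi))\sum_{k=1}^N\zeta_{N+k}(h)e(\nu k/N)=\sqrt{u(h)}\sum_{k=1}^N\eta_{N+k}(h)e(\nu k/N)+O\Big(\max_{k\le2N}|\zeta_k(h)|\Big). \]
The error term has $L^q$ norm $O(\sqrt q)$. Multiplication by $e(h\cdot S_N)$ preserves admissibility, and $S_N$ is independent of the current block. Proposition \ref{expprop} and \eqref{D1} thus show that for every admissible $f$,
\begin{equation}\label{block}
\Big\|\sum_{\chi\in\Lambda}f(\chi)\sum_{k=1}^Ne(\nu k/N)\big(e(h\cdot S_{N+k})-\zeta_{N+k}(h)\big)\Big\|_q\lesssim R_N .
\end{equation}

Put $\Delta'_n=\Delta_{N+n}-\Delta_N$ and $G'_n=G^*_{N+n}-G^*_N$ for $n\le N$. Let $\mathsf F$ be the product Fej\'er kernel of order $N^3$ on $\T^d$. We have $|\widehat{I_Q}(h)|\le1/r(h)$, and the discrete Fourier coefficients of the indicator of $\{1,\dots,n\}$ in $\Z/N\Z$ have modulus at most $1/\langle\nu\rangle$. Therefore
\begin{equation}\label{smoothed}
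\int_{\T^d}(\Delta'_n-G'_n)(Q+y)\,\mathsf F(y)\,dy
\end{equation}
is of the form estimated in \eqref{block}. Its maximum over $n\le N$ and over the $N^{O(1)}$ boxes with endpoints in $N^{-2}\Z$ still has $L^q$ norm $\lesssim R_N$.

For an arbitrary $Q$, choose such boxes $Q^-\subseteq Q\subseteq Q^+$ by moving each endpoint a distance between $N^{-2}$ and $2N^{-2}$. Here an arc is allowed to become empty or the whole circle. The kernel has mass $O(1/N)$ outside $(-N^{-2},N^{-2})^d$, so
\[ \int\Delta'_n(Q^-+y)\mathsf F(y)\,dy-O(1)\le\Delta'_n(Q)\le\int\Delta'_n(Q^++y)\mathsf F(y)\,dy+O(1). \]
Moreover, $\int G'_n(Q^\pm+y)\mathsf F(y)\,dy$ differs from $G'_n(Q)$ by at most
\[ \sup_{|Q_1\triangle Q_2|\ll N^{-2}}|G'_n(Q_1)-G'_n(Q_2)|+O\Big(\frac1N\sup_{Q_1}|G'_n(Q_1)|\Big). \]
By \eqref{dudley}, the maximum of this over $n$ has $L^q$ norm $O(\sqrt q)$. We conclude that
\[ \Big\|\max_{n\le N}\sup_Q|\Delta'_n(Q)-G'_n(Q)|\Big\|_q\lesssim R_N . \]
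By Markov's inequality, the maximum exceeds $e$ times this bound with probability at most $N^{-10}$. Apply the Borel--Cantelli lemma and add up the dyadic blocks, using that $R_N$ is nondecreasing. The estimate of $R_N$ for $d=1$ is part of Proposition \ref{dioph}.
\end{proof}

From now on, implied constants may also depend on the walk.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
For $t=1,2,4,\dots$ let $H_t=\{h\ne0:|1-\varphi(h)|\le2/t\}$. Every $h\in H_t$ has $b_t(h)\ge t/3$, and hence $r(h)\ge t/(3B_t)$. In particular, $\varphi(h)\ne1$ for $h\ne0$. By Lemma \ref{count} with $N=t$, a product of intervals $H\ni0$ contains $O(B_t|H|/t)$ elements of $H_t$. Summing over dyadic ranges, we get for fixed $1<s\le2$
\begin{equation}\label{tail}
\sum_{h\in H_t}r(h)^{-s}\ll(B_t/t)^s\log^{d-1}(2t).
\end{equation}

Let $\e>0$ be so small that $(1-\theta)(2-\e)>1$. We have $u(h)/|1-\varphi(h)|^2\ll t$ on $H_t\setminus H_{2t}$, and
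\[ |\widehat{I_Q}(h)-\widehat{I_{Q'}}(h)|^2\ll|Q\triangle Q'|^\e\,r(h)^{-2+\e}. \]
By \eqref{tail}, the series for $K$ converges in $L^2$, and $\E|K_n(Q)-K_n(Q')|^2\ll n|Q\triangle Q'|^\e$. So $K$ has a continuous version. Summing \eqref{AR} over $k$ gives
\[ G^*_n(Q)-K_n(Q)=\sum_{h\ne0}\widehat{I_Q}(h)\,\frac{\varphi(h)(\zeta_0(h)-\zeta_n(h))}{1-\varphi(h)}. \]
Here $\E|\zeta_0(h)-\zeta_n(h)|^2\ll\min(1,n|1-\varphi(h)|)$. For $n\le N$, the variance of the last series is therefore
\[ \ll\sum_t\min(t^2,Nt)\,(B_t/t)^2\log^{d-1}(2t)\ll N^{2\theta}\log^{2a+d}N . \]
The claim follows from \eqref{dudley}, the Borel--Cantelli lemma and part (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{types} (i) and (iii)]
Let $\psi(x)=\E e(Y_1x)$, so that $\varphi(h)=\psi(h\alpha)$. Near zero we have $|1-\psi(x)|\asymp|x|^\beta$. In classes (a) and (b) this is Taylor's formula. In class (c) the lower bound follows from \cite[Proposition 3.2]{BB1}, and the upper bound is proved at the end of \cite[Section 6]{BB1}. Let $m$ be the greatest common divisor of the support of $Y_1$. Then $\psi$ has period $1/m$ and equals 1 only at multiples of $1/m$. Hence
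\begin{equation}\label{psi}
|1-\varphi(h)|\asymp\|mh\alpha\|^\beta .
\end{equation}
Thus $b_N(h)\ll\min(N,|h|^{\beta\gamma})$, and $B_N\ll N^\theta$ with $\theta=\max(0,1-1/(\beta\gamma))$. Part (i) follows from Theorem \ref{main}.

Estimate \eqref{tail} holds for every walk. It gives, for $n\le N$,
\[ \E G^*_n(Q)^2\ll N\sum_{h\ne0}\frac{b_N(h)}{h^2}\ll N\sum_{t\le N}\frac{B_t^2}t\ll N^{\max(1,2\theta)}\log N, \]
where $t$ runs over powers of 2. Now (iii) follows from \eqref{dudley} and (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ae}]
The function $F(z)=(1+1/N-\E z^{Y_1})^{-1}$ is analytic in the unit disc, has positive real part and satisfies $F(0)<1$ and $|F|\le N$. By Kolmogorov's weak type inequality for conjugate functions, $|F(e(x))|>t$ on a set of measure $O(1/t)$. Thus $\int_0^1|F(e(x))|\,dx\ll\log N$.

Let $\alpha$ be uniform in $\T^d$. We have $b_N(h)\le|F(e(h\cdot\alpha))|$, and $h\cdot\alpha$ is uniform on the circle for $h\ne0$. The sum $T_N$ in \eqref{TN} therefore has mean $O(\log^{d+1}N)$, and $B_N\le1+T_N$. If $h,h'$ are linearly independent, then $h\cdot\alpha$ and $(h-h')\cdot\alpha$ are independent, so $b_N(h)b_N(h-h')$ has mean $O(\log^2N)$. Together with \eqref{parallel}, this shows that $R_N$ has mean $O(\log^{d+1}N)$. The Borel--Cantelli lemma along powers of 2 gives $R_N=O(\log^{d+3}N)$ for almost every $\alpha$. Apply Theorem \ref{main} (ii) with $\theta=0$.
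\end{proof}

\section{Proof of the lower bounds}

An exponential sum much shorter than $b_N(h)$ has almost constant modulus, which is impossible for a nonzero centered Gaussian variable.

\begin{lem}\label{lower}
For every Gaussian process $G$, every coupling, $N\ge1$ and $0<\e\le1/4$,
\[ \P\big(\Err_N(G)<\pi^{-d}\e^3B_N\big)\ll\e \]
with an absolute implied constant.
\end{lem}

\begin{proof}
Choose $h\ne0$ with $B_N=b/r(h)$, where $b=b_N(h)$, and let $n=\lceil\e^2b\rceil\le N$. Put $Z=\sum_{k=1}^ne(h\cdot S_k)$. If $n=1$, then $|Z|=n$. Otherwise $n\le2\e^2b$, and
\[ \E(n-|Z|)\le\sum_{k=1}^n|1-\varphi(h)^k|\le n^2/b\le2\e^2n . \]
In both cases $(1-\e)n\le|Z|\le n$ with probability at least $1-2\e$.

Let $Q$ be a box whose $i$th side has length $1/(2|h_i|)$ if $h_i\ne0$, and is the whole circle otherwise. Then $|\widehat{I_Q}(h)|\ge\pi^{-d}/r(h)$, and
\[ Z=\frac1{\widehat{I_Q}(h)}\int_{\T^d}\Delta_n(Q+y)\,e(h\cdot y)\,dy . \]
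Define $Z'$ by the same formula with $G_n$ in place of $\Delta_n$. Then
\[ |Z-Z'|\le\pi^dr(h)\,\Err_N(G), \]
and $Z'$ is a centered Gaussian vector in the plane. It is distributed as a linear image of a standard planar Gaussian vector $g$. Since $\log|g|$ has a bounded density and is independent of $g/|g|$,
\[ \P\big((1-2\e)n\le|Z'|\le(1+\e)n\big)\ll\e . \]
Outside an event of probability $O(\e)$ we therefore have $|Z-Z'|\ge\e n\ge\e^3b$, which proves the lemma.
\end{proof}

To prove Theorem \ref{main} (iii), apply Lemma \ref{lower} with $N=2^j$ and $\e=j^{-2}$. By the Borel--Cantelli lemma, almost surely $\Err_{2^j}(G)\ge\pi^{-d}j^{-6}B_{2^j}$ for all large $j$. The claim follows, since $\Err_N(G)$ is nondecreasing and $B_{2N}\le2B_N$.

Finally, let $\alpha$ have strong type $\gamma$. By \eqref{psi}, there are infinitely many $h\ge1$ with $|1-\varphi(h)|\ll h^{-\beta\gamma}$. For $N=\lceil h^{\beta\gamma}\rceil$ we then have $B_N\gg N/h\gg N^{1-1/(\beta\gamma)}$. This proves Proposition \ref{types} (ii), and with it Proposition \ref{simple} (ii).

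\end{document}
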